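\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Le}{{\mathbb L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\baselineskip=16pt

\title[Multiplicative projectors for Fano threefolds]{Multiplicative Chow--K\"unneth projectors for rational Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext{Mathematics Subject Classification: 14C15, 14C25, 14J45}
\footnotetext{Keywords: Fano threefolds, Chow rings, projectors, zero-cycles.}

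\begin{abstract}
We decide, for each of the 88 families of rational Fano threefolds, whether a very general member has a multiplicative Chow--K\"unneth decomposition. In 73 families every member has one, and it is unique and explicit. These include the prime Fano threefolds of genus 9. In the other 15 families a very general member has none.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $CH^*(X)$ be its Chow ring with rational coefficients. Murre \cite{Mu} conjectured that the diagonal is a sum
$$\Delta_X=\pi^0+\dots+\pi^{2n}\in CH^n(X\times X)$$
of orthogonal projectors which lift its K\"unneth components. Following the work of Beauville and Voisin \cite{BV}, \cite{Be}, Shen and Vial \cite{SV1} call such a Chow--K\"unneth decomposition \textit{multiplicative} if the small diagonal $\delta_X\subset X^3$ satisfies
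$$\pi^k\circ\delta_X\circ(\pi^i\otimes\pi^j)=0\quad\mbox{for }k\neq i+j.$$
We then speak of an MCK decomposition. It gives a second grading on the Chow ring of every power of $X$, which should split the conjectural Bloch--Beilinson filtration.

Abelian varieties, K3 surfaces and hyperelliptic curves have an MCK decomposition, while a very general curve of genus at least $3$ does not. Fu, Laterveer and Vial \cite[\S 2]{FLV} ask which varieties have one. Both answers occur among Fano threefolds. There is an MCK decomposition for cubics \cite{Di}, \cite{FLV}, for intersections of two quadrics \cite{La1}, for prime Fano threefolds of genus $8$ and $10$ \cite{La2}, \cite{La3}, and for some further families, among them the double solids \cite{La4}. In the other direction, Beauville \cite{Be} found Fano blow-ups of $\p^3$ on which the ring generated by divisors does not inject into cohomology, and Laterveer \cite{La5} showed that a very general prime Fano threefold of genus $7$ has no MCK decomposition. Complete intersections are studied by Xu \cite{Xu}, who also refers to a manuscript on Fano threefolds which we have not seen.

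Smooth Fano threefolds form 105 families \cite{IP}, \cite{MM}. For Picard number $\rho\geq2$ we write $\rho$-$m$ for the $m$-th family in the tables of Mori and Mukai. The members of 88 families are rational, and we answer the question for all these families.

\begin{theorem}\label{main}
Let $X$ belong to one of the 88 families of rational Fano threefolds.

a) If $X$ is a very general prime Fano threefold of genus $7$, or a very general member of one of the families
\begin{center}
\textup{2-4, 2-7, 2-9, 2-10, 2-12, 2-13, 2-15, 2-16, 2-19, 3-3, 3-7, 3-11, 4-1, 4-2,}
\end{center}
then $X$ has no MCK decomposition.

b) Every member $X$ of the other 73 families has a unique MCK decomposition. In particular this holds for every prime Fano threefold of genus $9$.
\end{theorem}

The projectors in b) are given by \eqref{proj} with $V=K_X\cdot CH^1(X)$. For eleven of the families in a), Proposition \ref{blowup} says exactly which members have an MCK decomposition. The genus $7$ case and Beauville's examples are not new. For genus $7$ we give a short proof by Serre duality, which yields a necessary condition on each individual threefold.

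The proof combines the classification with a cubic form. Suppose the intermediate Jacobian of $X$ is the Jacobian of a curve $\Gamma$. We extend the intersection form on divisors to a form with values in the zero-cycles on $\Gamma$, $\Gamma^2$ and $\Gamma^3$. The threefold has an MCK decomposition exactly when the new terms can be removed by a translation (Lemma \ref{criterion}). Under blow-ups and flops the extended form changes in the same way as the usual one, so it can be computed along a Sarkisov link. In genus $9$ what is left at the end vanishes by an identity for plane quartics (Lemma \ref{quartic}). The negative results use the theorems of Ceresa \cite{Ce} and of Green and Griffiths \cite{GG}.

The cubic form is set up in \S 2. In \S 3 we compute it for the constructions which occur in the classification, and then go through the list.

\section{Preliminaries}

Varieties are smooth, projective and complex unless we say otherwise. Chow groups, Picard groups, Grothendieck groups and cohomology have coefficients in $\Q$.

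\subsection{The motive of a rationally connected threefold}

We use contravariant Chow motives and write $\Le$ for the Lefschetz motive. Let $X$ be a rationally connected threefold with Picard number $\rho$ and intermediate Jacobian $J$. By Gorchinskiy and Guletski\u\i\ \cite{GoGu},
$$h(X)\simeq \mathbf 1\oplus\Le^{\oplus\rho}\oplus \big(h^1(J)\otimes\Le\big)\oplus(\Le^2)^{\oplus\rho}\oplus\Le^3 .$$
This motive is finite dimensional \cite{Ki}. Hence the summands $h^i(X)$ of any Chow--K\"unneth decomposition are isomorphic to the ones displayed. The motive $h^1(J)$ is a summand of $h^1$ of a curve. A morphism between motives of this kind is an isomorphism if it is one on cohomology.

Let $V\subset CH^2(X)$ be a subspace which maps isomorphically onto $H^4(X)$. Choose a basis $D_i$ of $CH^1(X)$, let $\gamma_i$ be the dual basis of $V$, and let $o$ be a point. Then
\begin{equation}\label{proj}
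\pi^0=o\times X,\quad \pi^2=\sum_i\gamma_i\times D_i,\quad \pi^4=\sum_iD_i\times\gamma_i,\quad \pi^6=X\times o
\end{equation}
and $\pi^3=\Delta_X-\pi^0-\pi^2-\pi^4-\pi^6$ form a self-dual Chow--K\"unneth decomposition. Every self-dual decomposition has this form, because its summands $h^0$ and $h^2$ are isomorphic to $\mathbf 1$ and $\Le^{\oplus\rho}$. An MCK decomposition is always self-dual \cite[\S2.3]{FLV}.

\subsection{Multiplicative decompositions}

We write $\Delta$ also for the diagonal embedding.

\begin{lemma}\label{three}
The decomposition \eqref{proj} is multiplicative if and only if the following hold for all divisors $D,D'$:

1. $D\cdot D'\in V$;

2. $(\pi^3\otimes\pi^3)_*\Delta_*D=0$;

3. $(\pi^3\otimes\pi^3\otimes\pi^3)_*\delta_X=0$.

In that case $V$ is the span of the products $D\cdot D'$. So this span injects into cohomology, and the MCK decomposition is unique.
\end{lemma}

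\begin{proof}
By self-duality, multiplicativity means that
$$\delta_{ijk}:=(\pi^i\otimes\pi^j\otimes\pi^k)_*\delta_X\in CH^6(h^i\otimes h^j\otimes h^k)$$
vanishes for $i+j+k\neq12$. We sort these components by the number of indices equal to $3$.

If there is none, the group is zero. If there is one, the group is zero unless the other two indices add up to $8$. Here
$$\delta_{623}=\sum o\times D_i\times\pi^3_*\gamma_i=0,\qquad \delta_{443}=\sum\gamma_i\times\gamma_j\times\pi^3_*(D_i\cdot D_j).$$
If there are two, and the third index is $2m\neq 6$, the group is $CH^{4-m}(h^1(J)^{\otimes2})$. It is a summand of a Chow group of a surface, so only $m=2$ remains, and
$$\delta_{433}=\sum\gamma_i\times(\pi^3\otimes\pi^3)_*\Delta_*D_i.$$
Finally there is $\delta_{333}$. This gives the three conditions. By the hard Lefschetz theorem, products of divisors span $H^4(X)$, and the last assertions follow.
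\end{proof}

\begin{corollary}\label{special}
In an irreducible family of Fano threefolds, either every member has an MCK decomposition or a very general member has none.
\end{corollary}

\begin{proof}
The only candidate is \eqref{proj} with $V=K_X\cdot CH^1(X)$. After an \'etale base change the $D_i$ are restrictions of divisors on the total space. Multiplicativity is then the fibrewise vanishing of finitely many relative cycles. Such a condition defines a countable union of closed subsets of the base \cite[Lemma 3.2]{Vo}.
\end{proof}

We shall also use the following fact \cite{BS}, \cite{Vo}. A cycle on a variety over a curve which is trivial on the general fibre is rationally equivalent to a cycle supported on finitely many fibres.

\subsection{Zero-cycles on the powers of a curve}\label{curves}

Let $\Gamma$ be a curve of genus $g$ with a class $z\in\Pic(\Gamma)$ of degree $1$. Put $\pi^1=\Delta_\Gamma-z\times\Gamma-\Gamma\times z$. Let $A_k$ be the space of coinvariants of the symmetric group on $(\pi^1)^{\otimes k}_*CH_0(\Gamma^k)$. A symmetric cycle in this last group vanishes if and only if its class in $A_k$ does. The exterior product makes $A=\bigoplus A_k$ a commutative algebra, with $A_0=\Q$ and $A_1=\Pic^0(\Gamma)$.

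For a divisor $d=\sum n_ip_i$ put
$$P_k(d)=\sum n_i(p_i-z)^k\in A_k .$$
This is the projection of the pushforward of $d$ by the diagonal $\Gamma\to\Gamma^k$, so $P_k$ is a linear map on $\Pic(\Gamma)$. We have $P_1(z)=0$ and $P_2(z)=\Delta_*z-z\times z$. Moreover
\begin{equation}\label{P3}
P_2(z)=0\ \Longrightarrow\ P_3(z)=0,
\end{equation}
since in that case $(\Delta\times 1)_*\Delta_*z=z\times z\times z$.

If $g\geq2$ and $z=K_\Gamma/(2g-2)$, we write $\varphi(\Gamma)=P_2(z)$. Up to a factor this is the Faber--Pandharipande cycle.

\begin{theorem}\label{known}
Let $\Gamma$ be a very general curve of genus $g$.

a) If $g\geq4$, then $\varphi(\Gamma)\neq0$.

b) If $g\geq3$, then the modified diagonal $(\pi^1)^{\otimes3}_*\delta_\Gamma$ is not algebraically trivial.
\end{theorem}

\begin{proof}
Part a) is due to Green and Griffiths \cite{GG}; see also \cite{Yi}. Part b) is a form of Ceresa's theorem \cite{Ce}; see \cite[\S3.1]{FLV}.
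\end{proof}

\begin{lemma}\label{quartic}
Let $\Gamma$ be a plane quartic and $z=K_\Gamma/4$. Then $P_2(z)=P_3(z)=0$. For all points $p,q$ of $\Gamma$, the classes $a=p-z$ and $b=q-z$ satisfy
$$a^3=0,\qquad a^2b+ab^2=0\qquad\mbox{in }A_3.$$
\end{lemma}

\begin{proof}
Restrict the decomposition of the diagonal of $\p^2$ to $\Gamma\times\Gamma$. By the excess intersection formula \cite[\S6.3]{Fu} we get $4\Delta_*K_\Gamma=K_\Gamma\times K_\Gamma$. Thus $P_2(z)=0$, and $P_3(z)=0$ by \eqref{P3}.

Let $p+q+p'+q'$ be a line section, and put $c=p'-z$ and $d=q'-z$. The first three power sums of $a,b,c,d$ are the $P_k(K_\Gamma)$, so they vanish. By Newton's identities,
$$(1-aT)^{-1}(1-bT)^{-1}\equiv(1-cT)(1-dT)\pmod{T^4}.$$
The coefficient of $T^3$ gives $a^3+a^2b+ab^2+b^3=0$. For $q=p$ this says $a^3=0$, and the second identity follows.
\end{proof}

\begin{lemma}\label{cubics}
There is a smooth intersection $C$ of two cubic surfaces in $\p^3$ with $\varphi(C)\neq0$.
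\end{lemma}

\begin{proof}
Let $\Gamma$ be a very general plane quartic and $z=K_\Gamma/4$. We first find a point $p$ with $(p-z)^2\neq0$. As a correspondence from $\Gamma$ to $\Gamma^2$, the modified diagonal sends $p$ to $(p-z)^2-P_2(z)=(p-z)^2$. If this were always zero, the modified diagonal would be a sum $\sum p_i\times d_i$. Applying $\pi^1$ to the first factor, it would equal $\sum(p_i-z)\times d_i$, contrary to Theorem \ref{known} b).

Let $l=m=0$ be linear equations of such a point $p$. Write the equation of $\Gamma$ as $fm-gl$, with cubic forms $f$ and $g$. On $\Gamma$, the quotient $f/l=g/m$ is a section of $\cO(2)$ with a simple pole at $p$. We may add any conic to it. As $2K_\Gamma+p$ has no base point, we can assume that its zeros are simple. Let $C\subset\p^3$ be given by
$$f+w^2l=g+w^2m=0 .$$
It is smooth at $e=(0:0:0:1)$. Elsewhere it is the double cover $w^2=-f/l$ of $\Gamma-\{p\}$, which is smooth as well.

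Let $\nu:C\to\Gamma$ be the double cover. We have $K_C=\cO(2)$ and $\cO(1)=\nu^*K_\Gamma+e$. Hence $z':=\nu_*K_C/18$ equals $(2K_\Gamma+p)/9$. If $\varphi(C)=0$, then $\Delta_*z'=z'\times z'$. Projecting to $A_2$ gives $(p-z)^2/9=(p-z)^2/81$, a contradiction.
\end{proof}

\subsection{A cubic form with values in zero-cycles}

Let $X$ be a rationally connected threefold and $(\Gamma,z)$ as above. A \textit{$\Gamma$-class} on $X$ is an element $u\in CH^2(X\times\Gamma)$ which is fixed by $\pi^1$ acting on the second factor. It defines maps $u:CH^2(X)\to A_1$ and $H^3(X)\to H^1(\Gamma)$. For $a\in A_1$ and a divisor $D$, we write $aD$ for the $\Gamma$-class $D\times a$.

Let each of $v_1,v_2,v_3$ be a divisor or a $\Gamma$-class, and let $k$ of them be $\Gamma$-classes. Pull them back to $X\times\Gamma^k$, using a separate copy of the curve for each $\Gamma$-class. Multiply them and push forward to $\Gamma^k$. We denote the resulting zero-cycle by $\la v_1,v_2,v_3\ra$. The same definition applies to classes attached to different curves. Thus
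\begin{gather*}
\la D,D',u\ra=u(D\cdot D'),\qquad \la D,u,u\ra=(u\otimes u)_*\Delta_*D,\\
\la u,u,u\ra=(u\otimes u\otimes u)_*\delta_X .
\end{gather*}
For a formal sum $v=D+u$ and a curve $c\subset X$ we put $v(c)=D\cdot c+u(c)\in A_0\oplus A_1$, and
$$F_X(v)=\la v,v,v\ra\in A_0\oplus A_1\oplus A_2\oplus A_3.$$

\begin{lemma}\label{criterion}
a) Assume that $X$ has an MCK decomposition. For $i=1,2,3$, let $u_i$ be a $\Gamma_i$-class which vanishes on all products of two divisors. Then $\la D,u_1,u_2\ra=0$ for every divisor $D$, and $\la u_1,u_2,u_3\ra=0$.

b) Let $u$ be a $\Gamma$-class which induces an isomorphism $H^3(X)\to H^1(\Gamma)$. If $F_X(D+u)=D^3$ for every divisor $D$, then $X$ has an MCK decomposition.
\end{lemma}

\begin{proof}
Fix $V$. For reasons of codimension, a $\Gamma$-class $u$ has components only in $h^2(X)\otimes h^1(\Gamma)$ and $h^3(X)\otimes h^1(\Gamma)$. The first component is $\sum u(\gamma_i)D_i$. Hence $u=u\circ\pi^3$ if and only if $u(V)=0$. Now a) follows from Lemma \ref{three}.

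In b), the second component of $u$ is an isomorphism $h^3(X)\to h^1(\Gamma)\otimes\Le$, for any choice of $V$. So $u$ maps $CH^2(X)_{\hom}$ isomorphically onto $A_1$, and we may take $V=\ker u$. Then $u=u\circ\pi^3$, and the three conditions of Lemma \ref{three} read $\la D,D',u\ra=0$, $\la D,u,u\ra=0$ and $\la u,u,u\ra=0$. These are the homogeneous parts of the hypothesis.
\end{proof}

Let $\tilde X\to X$ be the blow-up of a smooth rational curve, with exceptional divisor $G$ and fibre $f\subset G$. By the blow-up formula for Chow groups, a $\Gamma$-class on $\tilde X$ is the sum of a pullback and a class $aG$. Therefore
\begin{equation}\label{descend}
v\mbox{ is a pullback from }X\mbox{ if and only if }v(f)=0.
\end{equation}
Pullback preserves $F$, by the projection formula. The next lemma is classical for divisors, and its cohomological form for general simple flops is in \cite{LLW}.

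\begin{lemma}\label{flop}
Let $W'$ be the flop of $W$ in disjoint smooth rational curves $\ell_i$ with normal bundle $\cO(-1)^{\oplus2}$. Let $p:Z\to W$ and $q:Z\to W'$ be the common blow-up, and put $v'=q_*p^*v$. Then
$$F_{W'}(v')=F_W(v)-\sum_i v(\ell_i)^3 .$$
\end{lemma}

\begin{proof}
Let $G_i$ be the exceptional divisors. We have $q^*v'=p^*v+\sum c_iG_i$ with $c_i\in A_0\oplus A_1$. Evaluating on the fibres of $q$ gives $c_i=v(\ell_i)$. Since $p_*G_i=0$, $p_*(G_i^2)=-\ell_i$ and $G_i^3=2$, the $i$-th curve changes $F$ by $-3c_i^3+2c_i^3$.
\end{proof}

\section{Blow-ups, quadric bundles and Fano threefolds}

We first treat the constructions which account for the families of higher Picard number. We then turn to genus $9$ and genus $7$.

\subsection{The blow-up of a curve}

Sufficient conditions for a blow-up to have an MCK decomposition are given in \cite{SV2}. In dimension $3$ one can give exact conditions.

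Let $\sigma:X\to Y$ be the blow-up of a rationally connected threefold along a connected curve $C$, with normal bundle $N$ and exceptional divisor $j:E\to X$. Let $\tau:E\to C$ be the projection and fix $z\in\Pic(C)$ of degree $1$. Embed $E$ in $X\times C$ by $(j,\tau)$ and apply $\pi^1$. This gives a $C$-class $u_0$. By the excess intersection formula,
\begin{equation}\label{u0}
\begin{gathered}
\la D,D',u_0\ra=P_1\big(\tau_*j^*(D\cdot D')\big),\qquad
\la D,u_0,u_0\ra=P_2\big(\tau_*j^*(D\cdot E)\big),\\
\la u_0,u_0,u_0\ra=P_3\big(\tau_*j^*E^2\big).
\end{gathered}
\end{equation}
For divisors $M,M'$ on $Y$, the map $\tau_*j^*$ sends
\begin{equation}\label{push}
\sigma^*M\cdot\sigma^*M'\mapsto0,\qquad \sigma^*M\cdot E\mapsto-M|_C,\qquad E^2\mapsto-c_1(N).
\end{equation}
We also recall that $c_1(N)=K_C-K_Y|_C$, and that
\begin{equation}\label{products}
\sigma^*M\cdot E=j_*\tau^*(M|_C),\qquad E^2=-\sigma^*[C]+j_*\tau^*c_1(N).
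\end{equation}

\begin{proposition}\label{blowup}
Assume that $H^3(Y)=0$. Then $X$ has an MCK decomposition if and only if there is a class $z\in\Pic(C)$ of degree $1$ such that

1. $K_C$ and the restrictions to $C$ of all divisors of $Y$ lie in $\Q z$;

2. $\Delta_*z=z\times z$.
\end{proposition}

\begin{proof}
We have $CH^2(X)=\sigma^*CH^2(Y)\oplus j_*\tau^*\Pic(C)$, and $CH^2(Y)=H^4(Y)$ is spanned by products of divisors. By \eqref{products}, the span of the products of divisors on $X$ injects into cohomology if and only if condition 1 holds for some $z$.

Assume this. By \eqref{u0} and \eqref{push}, the class $u_0$ vanishes on products of divisors. The cycle $\la D,u_0,u_0\ra$ is a multiple of $P_2(z)$, with a nonzero coefficient when $D$ is the pullback of an ample divisor. The cycle $\la u_0,u_0,u_0\ra$ is a multiple of $P_3(z)$. Since $u_0$ induces an isomorphism $H^3(X)\to H^1(C)$, the result follows from Lemma \ref{criterion} and \eqref{P3}.
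\end{proof}

If $C$ is elliptic then condition 2 always holds, because $z$ is the class of a point. If $C$ has genus at least $2$ and condition 1 holds, then condition 2 says that $\varphi(C)=0$.

\begin{lemma}\label{rational}
Assume that $C$ is rational and that $H^3(Y)\simeq H^1(\Gamma)(-1)$ for a curve $\Gamma$. If $X$ has an MCK decomposition, then $[C]$ lies in the span of the products of divisors on $Y$. The converse holds if $Y$ has an MCK decomposition.
\end{lemma}

\begin{proof}
By \eqref{products}, the span of the products of divisors on $X$ contains the fibre of $\tau$, hence also $\sigma^*[C]$. This gives the first claim, by Lemma \ref{three}.

For the converse, choose a $\Gamma$-class $u=u\circ\pi^3$ on $Y$ which induces an isomorphism on $H^3$. The projection formula gives
$$\la D,D',\sigma^*u\ra=u\big(\sigma_*(D\cdot D')\big),\qquad \la D,\sigma^*u,\sigma^*u\ra=\la\sigma_*D,u,u\ra,$$
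and $F_X(\sigma^*u)=F_Y(u)$. All three vanish, by the hypothesis on $[C]$ and Lemma \ref{criterion} a). So Lemma \ref{criterion} b) applies to $\sigma^*u$.
\end{proof}

\subsection{Quadric surface bundles}

\begin{proposition}\label{quadric}
Let $X$ be a smooth divisor of relative degree $2$ in a $\p^3$-bundle over $\p^1$, with at least one singular fibre. Then $X$ has an MCK decomposition.
\end{proposition}

\begin{proof}
The singular fibres are cones over smooth conics. The rulings of the fibres are parametrized by a connected double cover $\Gamma\to\p^1$, with involution $\iota$. The space $CH^1(X)$ is spanned by a fibre $Q$ and a relative hyperplane class $\xi$.

Let $z$ be a ramification point of $\Gamma$. For every point $p$ we have $\iota p-z=-(p-z)$, and so $2(p-z)^2=P_2(p+\iota p)=2P_2(z)=0$. Hence, for $k\geq2$, every zero-cycle supported on the $k$-th fibre power of $\Gamma$ over $\p^1$ projects to zero in $A_k$.

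By Tsen's theorem we can choose algebraically one line in each ruling. This gives a surface in $X\times_{\p^1}\Gamma$, hence a $\Gamma$-class $u_1$. By the Leray spectral sequence, $u_1$ induces an isomorphism $H^3(X)\to H^1(\Gamma)$. The cycles $\la D,u_1,u_1\ra$ and $\la u_1,u_1,u_1\ra$ are projections of cycles supported on fibre powers, so they vanish. Also $Q^2=0$ and $u_1(Q\cdot\xi)=P_1(p+\iota p)=0$. As $Q\cdot\xi^2=2$, the class $u=u_1-\frac12u_1(\xi^2)Q$ satisfies $F_X(D+u)=D^3$ for all $D$. Now apply Lemma \ref{criterion}.
\end{proof}

\subsection{Curves on an intersection of two quadrics}

Let $Y\subset\p^5$ be a very general intersection of two quadrics, with hyperplane class $h$. Its intermediate Jacobian is the Jacobian of a very general curve $\Gamma$ of genus $2$, so it is simple. The Abel--Jacobi map identifies it with the surface of lines of $Y$ \cite{Re}.

\begin{proposition}\label{twoquadrics}
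The threefold $Y$ contains a line, a smooth conic and a smooth linear section of dimension $1$ whose blow-ups have no MCK decomposition.
\end{proposition}

\begin{proof}
The class of a very general line is not in $\Q h^2$. Let $S$ be a smooth hyperplane section through such a line. The image of $\Pic(S)$ in $CH^2(Y)$ is then not contained in $\Q h^2$. The smooth conics span the Picard group of a quartic del Pezzo surface, so the class of one of them is not in $\Q h^2$. Lemma \ref{rational} settles the first two cases.

Let $u$ be a $\Gamma$-class on $Y$ whose kernel on $CH^2(Y)$ is $\Q h^2$, and let $w$ be its restriction to $S\times\Gamma$. Since $S$ is rational and $u(h^2)=0$, we have $w=\sum v_i\times a_i$ with $v_i\in K_S^\perp$ and $a_i\in A_1$. By the choice of $S$, there is a class $v\in K_S^\perp$ with $w_*v\neq0$.

Let $C\in|-K_S|$ be smooth, and suppose that the blow-up $X$ of $Y$ along $C$ has an MCK decomposition. Define $u_0$ using $z=h|_C/4$. As $[C]=h^2$ and $K_C=0$, both $u_0$ and $\sigma^*u$ vanish on products of divisors. The $v_i|_C$ have degree zero, so Lemma \ref{criterion} a) gives
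$$0=\la E,u_0,\sigma^*u\ra=-w|_{C\times\Gamma}.$$

Suppose this holds for all smooth members of a general pencil $C_t$ in $|-K_S|$. All members are irreducible. Let $\tilde S$ be the blow-up of the base points. The pullback of $w$ to $\tilde S\times\Gamma$ is then supported on finitely many surfaces $C_t\times\Gamma$. The normalization of $C_t$ has genus at most $1$, and the Jacobian of $\Gamma$ is simple. So every divisor on the product of these two curves is linearly equivalent to a sum of horizontal and vertical curves. Thus the pullback of $w$ is a combination of cycles $C_t\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times\Gamma$. These act as zero on $v$, because $v\cdot C_t=0$. This is a contradiction.
\end{proof}

\subsection{Prime Fano threefolds of genus 9}

These threefolds form an irreducible family with $12$ moduli, and the lines on each of them form a curve. We use Iskovskikh's double projection from a line, in the following form.

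\begin{theorem}\label{link}\cite[\S4.3]{IP}, \cite{BL}.
Let $\Gamma\subset\p^3$ be a general curve of degree $7$ and genus $3$. Let $W$ be its blow-up, with hyperplane class $H$ and exceptional divisor $E$. Then $-K_W$ is nef and big, and it defines a small contraction. The flop of $W$ is the blow-up of a line on a prime Fano threefold $X$ of genus $9$. The pullback of $-K_X$ is the transform of $7H-2E$.
\end{theorem}

The curves $\Gamma$ form an irreducible family of dimension $28$, and the pair consisting of $X$ and the line determines $\Gamma$ up to a projectivity. So the threefolds obtained depend on $28-15-1=12$ moduli, and they include the general one.

\begin{proposition}\label{nine}
Every prime Fano threefold $X$ of genus $9$ has an MCK decomposition.
\end{proposition}

\begin{proof}
By Corollary \ref{special}, we may assume that $X$ is as in Theorem \ref{link}.

We first describe the flop. Let $S$ be the cubic surface obtained by blowing up general points $p_1,\dots,p_6$ of $\p^2$. Write $\lambda$ for the class of a line of $\p^2$, write $e_i$ for the exceptional curves, and put $e=e_1+\dots+e_5$. A general plane quartic through $p_1,\dots,p_5$ gives a curve $\Gamma\in|4\lambda-e|$ of degree $7$ and genus $3$. Consider on $S$ the classes
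$$f=3\lambda-e-2e_6,\qquad \ell_i=2\lambda-e+e_i-e_6\quad(1\leq i\leq5).$$
The first is a pencil of conics, and the others are disjoint lines in its fibres. Since $(3H-\Gamma)\cdot f=-1$, the surface $S$ is the only cubic through $\Gamma$. Such curves therefore depend on $19+9=28$ parameters, and we may take this $\Gamma$ in Theorem \ref{link}.

The strict transform of $S$ in $W$ is isomorphic to $S$ and has class $3H-E$. A curve on which $-K_W=4H-E$ is trivial is negative on it, so lies in it. Contracting the $\ell_i$ gives the ruled surface $\mathbb F_1$, with fibre $f$ and negative section $2\lambda-e$. The class $-K_W|_S=8\lambda-3e-4e_6$ has degree $0$ on the $\ell_i$ and degree $1$ on these two curves. Hence the $\ell_i$ are exactly the flopping curves. Their normal bundles are extensions of $\cO(-1)$ by $\cO(-1)$, so Lemma \ref{flop} applies. A general $f$ misses them and satisfies $H\cdot f=2$, $E\cdot f=7$. It becomes a fibre of the exceptional divisor over $X$.

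Now let $z=K_\Gamma/4$. For $1\leq i\leq5$ put $a_i=p_i-z$, and let
$$s=\tfrac12\sum a_i,\qquad s_2=\sum a_i^2,\qquad s_3=\sum a_i^3 .$$
On $\Gamma$ we have $\lambda=K_\Gamma$, $H=3K_\Gamma-\sum p_i$ and $c_1(N)=K_\Gamma+4H$. Using \eqref{u0}, \eqref{push} and $P_k(K_\Gamma)=0$ for $k\leq 3$, we find
\begin{gather*}
\la H,H,u_0\ra=0,\qquad\la H,E,u_0\ra=2s,\qquad\la E,E,u_0\ra=8s,\\
\la H,u_0,u_0\ra=s_2,\qquad\la E,u_0,u_0\ra=4s_2,\qquad\la u_0,u_0,u_0\ra=4s_3 .
\end{gather*}
Further, $H^3=1$, $H^2E=0$, $HE^2=-7$ and $E^3=-32$. For a curve $c\subset S$ we have $u_0(c)=P_1(c|_\Gamma)$. Thus $u_0(f)=-2s$ and $u_0(\ell_i)=a_i-2s$.

For $t\in\Q$ put
$$v=t(7H-2E)+u,\qquad u=u_0+sH .$$
Then $v(f)=0$. By \eqref{descend}, the transform of $v$ is the pullback of a class $-tK_X+u_X$ on $X$. The $\Gamma$-class $u_X$ induces an isomorphism on $H^3$, since $u_0$ does. Expanding, we obtain
$$F_W(v)=11t^3-9t^2s-3ts^2+s^3+3(s-t)s_2+4s_3 .$$
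Since $H\cdot\ell_i=1$ and $E\cdot\ell_i=4$, we have $v(\ell_i)=a_i-(t+s)$. Therefore
$$\sum_iv(\ell_i)^3=s_3-3(t+s)s_2+6s(t+s)^2-5(t+s)^3 .$$
By Lemma \ref{flop},
$$F_X(-tK_X+u_X)=16t^3+6ss_2+3s_3 .$$
Finally,
$$6ss_2+3s_3=6\sum_ia_i^3+3\sum_{i<j}(a_i^2a_j+a_ia_j^2),$$
which is zero by Lemma \ref{quartic}. The proposition follows from Lemma \ref{criterion} b).
\end{proof}

\subsection{Prime Fano threefolds of genus 7}

\begin{proposition}\label{serre}
Let $X$ be a rationally connected threefold and $C$ a curve of genus $g\geq2$. Suppose that $D^b(X)$ has a semiorthogonal decomposition into $D^b(C)$ and a subcategory generated by exceptional objects $E_i$. Assume that $c_2(X)$ and the $\ch_2(E_i)$ are combinations of products of divisors. If $X$ has an MCK decomposition, then $\varphi(C)=0$.
\end{proposition}

\begin{proof}
Let $\Phi:D^b(C)\to D^b(X)$ be the embedding, with kernel $\cE$ and with left and right adjoints $\Phi^*$ and $\Phi^!$. We identify Grothendieck groups with Chow groups by the Chern character. Let $z=K_C/(2g-2)$, and let $T\subset CH^*(X)$ be the subring generated by divisors. By Lemma \ref{three}, $T$ maps isomorphically onto the even cohomology. It contains $\td(X)$ and the classes of the $E_i$.

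The Serre functor of $X$ preserves $T$ and carries one orthogonal of $D^b(C)$ to the other. So $T$ contains the Grothendieck groups of both orthogonals. It follows that $\Phi^*(T)$ and $\Phi^!(T)$ both equal $T_C:=\Phi^{-1}(T)$, and that $T_C$ is a complement to $\Pic^0(C)$ in $CH^*(C)$. The two adjoints differ by the Serre functors of $X$ and $C$. Hence $T_C$ is stable under tensoring with $\omega_C$, and so it contains $K_C$. After twisting $\cE$ by a line bundle on $C$, we may assume that $T_C$ is spanned by $1$ and $z$.

The inclusion $\Phi^!(T)\subset T_C$ now says that $\ch(\cE^\vee)$ has no component in $h^{2i}(X)\otimes h^1(C)$ for any $i$. The same then holds for $\ch(\cE)$. So the part of $\ch(\cE)$ in $h(X)\otimes h^1(C)$ is a sum $u+w$ of classes in $h^3(X)\otimes h^1(C)$, of codimension $2$ and $3$. The corresponding part of $\ch(\cE^\vee)$ is $u-w$.

Let $p:X\times C\times C\to C\times C$ be the projection. We use the indices $1,2$ for the two copies of $C$. Since $\Phi$ is fully faithful, $Rp_*(\cE_1^\vee\otimes\cE_2)\simeq\Delta_*\omega_C^{-1}[-1]$. The second Chern character of this complex is $\frac12\Delta_*K_C$. Apply the Grothendieck--Riemann--Roch theorem and project to $h^1(C)\otimes h^1(C)$. We get
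$$(g-1)\varphi(C)=-\tfrac12\la K_X,u,u\ra+p_*(u_1w_2-w_1u_2).$$
The last term changes sign when the copies of $C$ are exchanged, and the other two terms are symmetric. Hence $(2g-2)\varphi(C)=-\la K_X,u,u\ra$. This vanishes by Lemma \ref{criterion} a).
\end{proof}

\begin{corollary}\label{seven}
A very general prime Fano threefold $X$ of genus $7$ has no MCK decomposition.
\end{corollary}

\begin{proof}
The threefold $X$ is a linear section of the spinor tenfold $\Sigma$. The orthogonal section of the dual tenfold is a curve $C$ of genus $7$, and a general curve of genus $7$ arises in this way \cite{Muk}. By Kuznetsov \cite{Ku}, $D^b(X)$ has a semiorthogonal decomposition into the tautological bundle, $\cO_X$ and $D^b(C)$. The space $CH^2(\Sigma)$ is spanned by the square of the hyperplane class, so Proposition \ref{serre} applies. We conclude by Theorem \ref{known} a).
\end{proof}

\subsection{Rational Fano threefolds}

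We need the following part of the classification. Here $Q$ is a smooth quadric threefold and $V_5$ is the del Pezzo threefold of degree $5$.

\begin{theorem}\label{list}\cite[Chapter 12]{IP}, \cite{MM}.
Of the 88 families of rational Fano threefolds, 59 have $H^3=0$. The other 29 are the following.

a) The intersections of two quadrics, and the prime Fano threefolds of genus $7$, $9$ and $10$.

b) The blow-ups of an intersection of two quadrics along an elliptic linear section \textup{(2-10)}, a conic \textup{(2-16)} or a line \textup{(2-19)}.

c) The double covers of $\p^1\times\p^2$ branched in bidegree $(2,2)$ \textup{(2-18)}, and their blow-ups along a smooth fibre of the map to $\p^2$ \textup{(3-4)}.

d) The members of $|L^2\otimes\cO(2,3)|$ on $\p(\cO\oplus\cO(-1,-1)^{\oplus2})$ over $\p^1\times\p^1$ which meet the divisor in $|L|$ in an irreducible surface, where $L$ is the tautological bundle \textup{(3-2)}.

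e) The blow-ups of a threefold $Y$ along a curve $C$ of genus $g$ in the table below.
\end{theorem}

\begin{center}
\small
\begin{tabular}{l|l|l|c}
family & $Y$ & $C$ & $g$\\ \hline
2-14 & $V_5$ & linear section & 1\\
2-17, 2-23 & $Q$ & degree 5, degree 4 & 1\\
2-25, 2-28 & $\p^3$ & degree 4, degree 3 & 1\\
3-6 & $\p^3$ blown up in a line & quartic missing the line & 1\\
3-14 & $\p^3$ blown up in a point & plane cubic missing the point & 1\\
3-9 & $\p_{\p^2}(\cO\oplus\cO(2))$ & quartic in a positive section & 3\\ \hline
2-4 & $\p^3$ & intersection of two cubics & 10\\
2-7 & $Q$ & intersection with two quadrics & 5\\
2-15 & $\p^3$ & intersection of type $(2,3)$ & 4\\ \hline
2-9 & $\p^3$ & degree 7, cut out by cubics & 5\\
2-12 & $\p^3$ & degree 6, cut out by cubics & 3\\
2-13 & $Q$ & degree 6 & 2\\
3-3 & $\p^1\times\p^2$ & intersection of two $(1,2)$ divisors & 3\\
3-7 & the flag threefold & intersection of two $(1,1)$ divisors & 1\\
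3-11 & $\p^3$ blown up in a point & quartic through the point & 1\\
4-1 & $(\p^1)^3$ & intersection of two $(1,1,1)$ divisors & 1\\
4-2 & $\p_{\p^1\times\p^1}(\cO\oplus\cO(1,1))$ & $(2,2)$ curve in a positive section & 1
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is part of Lemma \ref{three}. If $H^3(X)=0$, then $\pi^3=0$ and the conditions of that lemma hold. We go through the other cases. By Corollary \ref{special}, a negative answer only requires one member without an MCK decomposition.

In a), intersections of two quadrics and threefolds of genus $10$ have an MCK decomposition by \cite{La1} and \cite{La3}. Genus $9$ is Proposition \ref{nine} and genus $7$ is Corollary \ref{seven}.

The three families in b) have a negative answer, by Proposition \ref{twoquadrics}.

In c), a member of 2-18 is a quadric surface bundle over $\p^1$, so Proposition \ref{quadric} applies. A smooth fibre over $\p^2$ is a rational curve and an intersection of two divisors. So Lemma \ref{rational} gives an MCK decomposition for 3-4.

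In d), let $(r_0:r_1)$ be coordinates on the first $\p^1$, and let $w,x,y$ be the fibre coordinates. The equation of $X$ has the form
$$\alpha w^2+w(\beta x+\beta'y)+q(x,y)=0 .$$
Here $\alpha$ has bidegree $(2,3)$, the forms $\beta,\beta'$ have bidegree $(1,2)$, and the coefficients of the quadratic form $q$ have bidegree $(0,1)$. This equation is quadratic in $wr_0,wr_1,x,y$. So $X$ is the blow-up of a quadric surface bundle $X_0$ over the second $\p^1$, along the curve $R$ on which the first two of these coordinates vanish. The curve $R$ is given by $q=0$ in $\p^1\times\p^1$. It is irreducible of bidegree $(1,2)$, hence smooth and rational. As $R$ is an intersection of two Cartier divisors, $X_0$ is smooth along $R$, and thus everywhere. Proposition \ref{quadric} and Lemma \ref{rational} give an MCK decomposition for $X$.

In e) we use Proposition \ref{blowup}. In the first block of the table, $K_C$ and all divisors of $Y$ restrict to multiples of the hyperplane class. The curve is elliptic or a plane quartic, so condition 2 holds as well. These eight families have a positive answer.

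In the second block, condition 1 holds and the question is whether $\varphi(C)=0$. This fails for a member of 2-4, by Lemma \ref{cubics}. The general canonical curves of genus $5$ and $4$ occur in 2-7 and 2-15, so there it fails by Theorem \ref{known} a).

In the third block, condition 1 fails for a very general member. This is the obstruction found by Beauville \cite{Be}. In each case we give two classes which are not proportional.

\begin{itemize}
\item 2-9: the projection of a general canonical curve of genus $5$ from a general point $p$ occurs. Take $K_C$ and $H=K_C-p$.
\item 2-12 and 2-13: the embedding by a general line bundle $H$ of degree $6$ occurs. Take $K_C$ and $H$.
\item 3-3: four general points on a plane quartic are the base locus of a pencil of conics, and by Noether's theorem the quartic has an equation $q_1q_4=q_2q_3$ with $q_1,q_3$ in this pencil. Take $K_C$ and the sum of the four points.
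\item 3-7: the two plane embeddings of $C$ differ by an arbitrary nontrivial line bundle of degree $0$. Take the two hyperplane classes.
\item 3-11: take the hyperplane class and the point, which is a general point of $C$.
\item 4-1 and 4-2: the curve maps isomorphically onto a general curve of bidegree $(2,2)$ in $\p^1\times\p^1$. Take the two rulings.
\end{itemize}

Thus 15 families have a negative answer, and the remaining $59+14=73$ have a positive one.
\end{proof}

\subsection{Remarks on the irrational families}

Theorem \ref{main} does not cover the 17 families whose general member is irrational, so the classification of all Fano threefolds with an MCK decomposition is still incomplete. For the irrational families treated in \cite{Di}, \cite{La2} and \cite{La4} the answer is positive. When the intermediate Jacobian is not a Jacobian of a curve, Lemma \ref{criterion} b) has to be replaced by the conditions of Lemma \ref{three}, and we have not carried out that computation.

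In genus $7$, Proposition \ref{serre} gives only a necessary condition on an individual threefold. It settles nothing about the third condition of Lemma \ref{three}, and we end with the following question.

\begin{question}
Let $X$ be a prime Fano threefold of genus $7$ whose associated curve $C$ satisfies $\varphi(C)=0$. Does $X$ have an MCK decomposition?
\end{question}

\end{document}
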